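# A Short Classification of the Non-reductive Homogeneous Pseudo-Riemannian Four-Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

The representation theory of $\mathfrak{sl}(2)$ is used to give a short proof of the Fels–Renner classification of non-reductive homogeneous pseudo-Riemannian manifolds of dimension four. Failure of reductivity is traced to a single nilpotent element of the complexified isotropy algebra. This element produces either a grading or an $\mathfrak{sl}(2)$-triple, from which the brackets are read off. No table of subalgebras and no curvature calculation is needed. The Lorentz list is recovered exactly. In signature $(2,2)$ the proof shows that three pairs must be added to the original list.

## 1. Introduction

Let $G$ be a Lie group and $H$ a closed subgroup, with Lie algebras $\mathfrak g$ and $\mathfrak h$. The space $G/H$ is called *reductive* when $\mathfrak h$ has an $\operatorname{Ad}(H)$-invariant complement in $\mathfrak g$. For an effective action, an invariant Riemannian metric guarantees such a complement, but an indefinite metric does not. Fels and Renner [5] showed that, for connected $H$, non-reductive examples first appear in dimension four, and they classified the pairs $(\mathfrak g,\mathfrak h)$ in that dimension.

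Their proof follows a method of Cartan. From published tables they extract seven subalgebras of $\mathfrak o(3,1)$ and twenty-two of $\mathfrak o(2,2)$, and they determine the connection forms for each. Where reductivity can fail, they solve the Bianchi identities and then identify the algebra by a parameter-dependent change of basis.

Komrakov [8] gave a much larger classification, covering all four-dimensional pairs with non-trivial isotropy. Two recent papers, [6] in Lorentz signature and [2] in signature $(2,2)$, decide which homogeneous four-manifolds are locally isometric to Lie groups, and they meet non-reductive pairs along the way. They avoid Komrakov's tables but still work through the isotropy types one at a time. In [6] the Jacobi identity is solved as a polynomial system for each of seven types. Both papers use eigenvalues of isotropy elements, and our Corollary 3.1(i) and Lemma 4.1(i) are close to [6, Lemma 2.4] and [2, Lemma 2.2 and Proposition 3.3].

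The proof given here reduces both signatures at once to two alternatives (Lemma 4.2). In the first, $\mathfrak g$ is five-dimensional and graded, and only two brackets are unknown. In the second, the complexified isotropy contains an element $e$ for which $[e,[e,\mathfrak g]]$ is the line through $e$. The associated copy of $\mathfrak{sl}(2)$ then determines the pair. The tools are classical: the map of Nomizu [11] and Kostant [9], Morozov's lemma [7], and the decomposition attached to such an *extremal* element $e$ (compare [4]). No result of [2], [5], [6] or [8] is assumed.

Section 2 states the results, section 3 collects the tools, and section 4 makes the reduction. The classification is completed in section 5. In section 6 we check that all the listed pairs occur and that the simply connected spaces are diffeomorphic to $\mathbb R^4$.

## 2. The Classification

A *homogeneous pseudo-Riemannian manifold* $(G/H,\eta)$ is a connected coset space on which $G$ acts effectively and preserves the metric $\eta$. An isomorphism of pairs is a Lie algebra isomorphism matching the subalgebras. Angle brackets denote linear span. Results of [5] are quoted with the numbering of the preprint.

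**Theorem 2.1.** *Every two-dimensional homogeneous Lorentz manifold is reductive. So is every three-dimensional one with $H$ connected.*

Most of the algebras below are subalgebras of a seven-dimensional algebra with basis $e,h,f,p,q,z,d$ and non-zero brackets

$$[h,e]=2e,\quad [h,f]=-2f,\quad [e,f]=h,\quad [h,p]=p,\quad [h,q]=-q,\quad [e,q]=p,\quad [f,p]=q,\tag{2.1}$$

$$[p,q]=\kappa z,\quad [d,p]=p,\quad [d,q]=q,\quad [d,z]=2z,\tag{2.2}$$

where $\kappa\in\{0,1\}$.

**Theorem 2.2.** *Suppose that $(G/H,\eta)$ is a non-reductive homogeneous Lorentz manifold of dimension four and that $H$ is connected. Then $(\mathfrak g,\mathfrak h)$ is isomorphic to one of the following pairs.*

- **A1.** $[\mathbf e_1,\mathbf e_2]=2\mathbf e_2$, $[\mathbf e_1,\mathbf e_3]=-2\mathbf e_3$, $[\mathbf e_2,\mathbf e_3]=\mathbf e_1$, $[\mathbf e_4,\mathbf e_5]=\mathbf e_4$, with $\mathfrak h=\langle \mathbf e_3+\mathbf e_4\rangle$.

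- **A2.** $[\mathbf e_1,\mathbf e_5]=(\alpha+1)\mathbf e_1$, $[\mathbf e_2,\mathbf e_4]=\mathbf e_1$, $[\mathbf e_2,\mathbf e_5]=\alpha\mathbf e_2$, $[\mathbf e_3,\mathbf e_4]=\mathbf e_2$, $[\mathbf e_3,\mathbf e_5]=(\alpha-1)\mathbf e_3$, $[\mathbf e_4,\mathbf e_5]=\mathbf e_4$, with $\alpha\in\mathbb R$ and $\mathfrak h=\langle\mathbf e_4\rangle$.

- **A3.** $[\mathbf e_1,\mathbf e_4]=2\mathbf e_1$, $[\mathbf e_2,\mathbf e_3]=\mathbf e_1$, $[\mathbf e_2,\mathbf e_4]=\mathbf e_2$, $[\mathbf e_2,\mathbf e_5]=-\epsilon\mathbf e_3$, $[\mathbf e_3,\mathbf e_4]=\mathbf e_3$, $[\mathbf e_3,\mathbf e_5]=\mathbf e_2$, with $\epsilon=\pm1$ and $\mathfrak h=\langle\mathbf e_3\rangle$.

- **A4.** $\mathfrak g=\langle e,h,f,p,q,z\rangle$, with $\kappa=1$ and $\mathfrak h=\langle e-z,\ p\rangle$.

- **A5\*.** $\mathfrak g=\langle e,h,f,p,q,z,d\rangle$, with $\kappa=1$ and $\mathfrak h=\langle e-z,\ p,\ h+d\rangle$.

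**Theorem 2.3.** *Suppose that $(G/H,\eta)$ is a non-reductive homogeneous manifold of signature $(2,2)$ and that $H$ is connected. Then $(\mathfrak g,\mathfrak h)$ is isomorphic to one of* **A1**–**A3** *or to one of the following pairs.*

| | $\mathfrak g$ | $\kappa$ | $\mathfrak h$ |
|---|---|---|---|
| **B1** | $\langle e,h,f,p,q\rangle$ | $0$ | $\langle e\rangle$ |
| **B2** | $\langle e,h,f,p,q,z\rangle$ | $1$ | $\langle e,\ p+z\rangle$ |
| **B3** | $\langle e,h,f,p,q,z\rangle$ | $0$ | $\langle e,\ p+z\rangle$ |
| **B1⁺** | $\langle e,h,f,p,q,d\rangle$ | $0$ | $\langle e,\ h+d\rangle$ |
| **B2⁺** | $\langle e,h,f,p,q,z,d\rangle$ | $1$ | $\langle e,\ p+z,\ h+d\rangle$ |
| **B3⁺** | $\langle e,h,f,p,q,z,d\rangle$ | $0$ | $\langle e,\ p+z,\ h+d\rangle$ |

The bases $(\mathbf e_1,\mathbf e_2,\dots)$ used in [5] are:

- $(-h,f,e,q,p)$ for **B1**;
- $(-h,f,e,q,p,z)$ for **B3**;
- $(-h,f,e,q,p,-z)$ for **A4** and **B2**;
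- $(-h,f,e,z,p,q,-d)$ for **A5\***.

The isotropy of **B2** appears there as $\langle e+z,p\rangle$. This is equivalent to ours: $\exp(\operatorname{ad}q)$ carries $\langle e,p+z\rangle$ to $\langle e+\frac12z,p\rangle$, and one then rescales $p,q,z$. Neither step changes $h+d$.

**Theorem 2.4.** *Each pair in Theorems 2.2 and 2.3 belongs to a simply connected non-reductive homogeneous manifold of the stated signature. Every simply connected non-reductive homogeneous pseudo-Riemannian four-manifold $G/H$, with $G$ connected, is diffeomorphic to $\mathbb R^4$.*

The pairs **B1⁺**–**B3⁺** are missing from Theorem 2.3 of [5]. That list contains no seven-dimensional algebra, and its six-dimensional algebras have a non-trivial center, while the algebra $\mathfrak{gl}(2,\mathbb R)\ltimes\mathbb R^2$ of **B1⁺** does not. By Theorem 2.4 the three additions are necessary.

## 3. The Isotropy Action on the Lie Algebra

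Put $V=\mathfrak g/\mathfrak h$ and $\mathfrak o=\mathfrak o(V,\eta)$, and write $\bar x$ for the class of $x\in\mathfrak g$. An isometry is determined by its value and differential at one point. Hence $\mathfrak h$ acts faithfully on $V$, and we regard it as a subalgebra of $\mathfrak o$. In particular, $\mathfrak h$ contains no non-zero ideal of $\mathfrak g$. An element of $\mathfrak o$ is called nilpotent or semisimple according to its action on $V$.

**Lemma 3.1** (Nomizu, Kostant). *There is an $H$-equivariant linear map $\Lambda:\mathfrak g\to\mathfrak o$ which is the identity on $\mathfrak h$. Consequently $x\mapsto(\bar x,\Lambda x)$ embeds $\mathfrak g$ as a submodule of $V\oplus\mathfrak o$, and $\mathfrak g\cap\mathfrak o=\mathfrak h$.*

*Proof.* Pull $\eta$ back to $\mathfrak g$ and set
$$2\eta(\Lambda(x)\bar y,\bar w)=\eta([x,y],w)-\eta([x,w],y)-\eta([y,w],x).$$
The right side is $H$-invariant and skew in $y,w$. By the invariance of $\eta$, it vanishes for $y\in\mathfrak h$ and equals $2\eta([x,y],w)$ for $x\in\mathfrak h$. ∎

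If $\eta$ is definite, then $V\oplus\mathfrak o$ has an invariant definite inner product, so $G/H$ is reductive.

Now let $\dim V=4$. Recall that
$$\mathfrak o_{\mathbb C}=\mathfrak a\oplus\mathfrak a',\qquad V_{\mathbb C}=\mathbb C^2\otimes\mathbb C^2,$$
where $\mathfrak a$ and $\mathfrak a'$ are copies of $\mathfrak{sl}(2,\mathbb C)$ acting on the two factors. Complex conjugation preserves these ideals in signature $(2,2)$ and exchanges them in Lorentz signature. If $E\in\mathfrak a$ and $E'\in\mathfrak a'$ are non-zero and nilpotent, then on $V_{\mathbb C}$
$$\operatorname{rank}E=2,\qquad E^2=E'^2=0,\qquad (E+E')^2=2EE'\ne0.\tag{3.1}$$

**Corollary 3.1.** *Let $\dim V=4$ and $X\in\mathfrak h_{\mathbb C}$.*

(i) *If $X$ is semisimple, then $\operatorname{ad}X$ is semisimple on $\mathfrak g_{\mathbb C}$.*

(ii) *If $X$ is nilpotent, then $(\operatorname{ad}X)^3\mathfrak g_{\mathbb C}=0$.*

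(iii) *If $X$ is nilpotent and lies in $\mathfrak a$, then $(\operatorname{ad}X)^2\mathfrak g_{\mathbb C}\subset\mathbb CX$ and $[X,\mathfrak g_{\mathbb C}]\cap\mathfrak h_{\mathbb C}\subset\mathfrak a$.*

*Proof.* Let $W=V_{\mathbb C}\oplus\mathfrak a\oplus\mathfrak a'$. In (i), $X$ acts semisimply on $W$. In (ii), $X^3W=0$. In (iii), $X^2W=\mathbb CX$ and $XW\subset V_{\mathbb C}\oplus\mathfrak a$. Now restrict to the submodule $\mathfrak g_{\mathbb C}$. ∎

Besides the theorems of Lie, Weyl and Levi–Malcev, we use the following textbook fact.

**Lemma 3.2** (Morozov; see [7, Ch. III, §11]). *Let $e\neq0$ and $h$ be elements of a finite-dimensional Lie algebra $\mathfrak g$ of characteristic zero, with $[h,e]=2e$ and $h\in[e,\mathfrak g]$. Then some $f\in\mathfrak g$ satisfies $[e,f]=h$ and $[h,f]=-2f$.*

## 4. Non-Reductive Homogeneous Spaces

Let $G/H$ be four-dimensional and non-reductive, with $H$ connected. Then $\mathfrak h$ has no $\operatorname{ad}\mathfrak h$-invariant complement. The existence of an invariant projection onto $\mathfrak h$ is a linear problem, so there is no invariant complement over $\mathbb C$ either. **In this section $\mathfrak g,\mathfrak h,\mathfrak o,V$ denote the complexifications.**

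**Lemma 4.1.**

(i) *If $Y+Y'\in\mathfrak h$, with $Y\in\mathfrak a$ and $Y'\in\mathfrak a'$, then $Y$ is nilpotent if and only if $Y'$ is. (Zero counts as nilpotent.)*

(ii) *There are non-zero nilpotent elements $E\in\mathfrak a$ and $E'\in\mathfrak a'$ such that $\mathfrak h$ normalizes $\mathbb CE$ and $\mathbb CE'$. The nilpotent elements of $\mathfrak h$ form the ideal $\mathfrak u=\mathfrak h\cap\langle E,E'\rangle$, and $\mathfrak h=\mathfrak u+\mathbb CX$ with $X$ semisimple, possibly zero.*

*Proof.* (i) Suppose, say, that $Y'$ is nilpotent and $Y$ has eigenvalues $\pm a\neq0$. Then $Y+Y'$ has eigenvalues $\pm a$ on $V$ and $0,\pm2a$ on $\mathfrak o$. The two projections of $V\oplus\mathfrak o$ are therefore polynomials in this operator, and so they preserve $\mathfrak g$. Thus $\mathfrak g\cap V$ is an invariant complement to $\mathfrak h$, a contradiction.

(ii) Suppose that $\mathfrak h$ has a Levi factor $\mathfrak s\ne0$. The ideals $\mathfrak s\cap\mathfrak a$ and $\mathfrak s\cap\mathfrak a'$ of $\mathfrak s$ consist of nilpotent elements by (i), so they vanish. Hence $\mathfrak s$ is the graph of an isomorphism $\mathfrak a\to\mathfrak a'$, and $\mathfrak o/\mathfrak s$ is an irreducible $\mathfrak s$-module. Since $\mathfrak h\neq\mathfrak o$ by (i), we get $\mathfrak h=\mathfrak s$, and Weyl's theorem gives an invariant complement.

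So $\mathfrak h$ is solvable, and its two projections lie in Borel subalgebras. These are the normalizers of nilpotent lines $\mathbb CE$ and $\mathbb CE'$. By (i), the character through which $\mathfrak h$ acts on $\mathbb CE$ has kernel $\mathfrak u$, and both components of an element outside this kernel are semisimple and non-zero. ∎

The next lemma takes the place of the subalgebra tables. The idea is that a basis of $V$ made of Jordan chains lifts to an invariant complement unless some chain becomes longer in $\mathfrak g$.

**Lemma 4.2.** *One of the following holds.*

(I) *$\mathfrak h$ is spanned by a nilpotent element $N$ with $N^2V\ne0$.*

(II) *After exchanging $\mathfrak a$ and $\mathfrak a'$ if necessary, $\mathfrak h\cap\mathfrak a=\mathbb CE$ and $(\operatorname{ad}E)^2\mathfrak g=\mathbb CE$.*

*Proof.* We assume that neither holds and construct an invariant complement $\mathfrak m$. Choose an eigenvector $v$ of $X$ outside the hyperplane $EV+E'V$. Then $v,Ev,E'v,EE'v$ is a basis of eigenvectors of $X$. By Corollary 3.1(i), every eigenvector of $X$ in $V$ lifts to an eigenvector of $\operatorname{ad}X$, and all lifts below are chosen in this way. Let $x$ be a lift of $v$.

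If $\mathfrak u=0$, lifts of the four basis vectors span $\mathfrak m$.

Suppose that $\mathfrak u$ contains $E$ or $E'$, say $E$. Since (II) fails, Corollary 3.1(iii) gives $(\operatorname{ad}E)^2=0$, and likewise $(\operatorname{ad}E')^2=0$ if $E'\in\mathfrak u$. With $x'$ a lift of $E'v$, take
$$\mathfrak m=\begin{cases}\langle x,\ [E,x],\ x',\ [E,x']\rangle&\text{if }\mathfrak u=\langle E\rangle,\\ \langle x,\ [E,x],\ [E',x],\ [E,[E',x]]\rangle&\text{if }\mathfrak u=\langle E,E'\rangle.\end{cases}$$

Otherwise, after rescaling, $\mathfrak u$ is spanned by $N=E+E'$. Since (I) fails, $X\ne0$. As $X$ normalizes $\mathfrak u$, we may scale it so that $[X,E]=E$ and $[X,E']=E'$. Then $\operatorname{tr}X=0$ gives $Xv=-v$, so both $X$ and $N$ annihilate $(E-E')v$. Let $y$ be a lift of this vector. The element $[N,y]$ lies in $\mathfrak h$ and is fixed by $\operatorname{ad}X$, so it equals $cN$ for some $c$. Thus $y+cX$ commutes with $\mathfrak h$, and by Corollary 3.1(ii) we may take
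$$\mathfrak m=\langle x,\ [N,x],\ [N,[N,x]],\ y+cX\rangle.\qquad∎$$

## 5. The Computations

*Proof of Theorems 2.2 and 2.3.* We return to the real pair and follow the alternatives of Lemma 4.2.

**Case 1: Alternative (I).** Here $\mathfrak h=\mathbb RN$, and $\nu=\operatorname{ad}N$ satisfies $\nu^3=0$. If $N\notin\nu\mathfrak g$, a hyperplane containing $\nu\mathfrak g$ but not $N$ would be an invariant complement. Hence $[D,N]=N$ for some $D\in\mathfrak g$.

Choose $x_0$ with $N^2\bar x_0\ne0$, and put $x_1=\nu x_0$ and $x_2=\nu x_1$. The Jordan chains $D,-N$ and $x_0,x_1,x_2$ end in independent vectors, so together they form a basis of $\mathfrak g$. In particular $\ker\nu^2=\langle D,N,x_1,x_2\rangle$.

Grade $\mathfrak g$ by the generalized eigenspaces of $\operatorname{ad}D$, and call the eigenvalues *weights*. Weights add under the bracket. Since $[\operatorname{ad}D,\nu]=\nu$, the hyperplane $\ker\nu^2$ is $\operatorname{ad}D$-invariant. We may therefore choose $x_0$ outside it with a real weight $\lambda$. The weights of $D,N,x_0,x_1,x_2$ are then
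$$0,\quad 1,\quad \lambda,\quad \lambda+1,\quad \lambda+2.$$
Write
$$[D,x_0]=\lambda x_0+r,\qquad [x_0,x_1]=y,$$
where $r\in\ker\nu^2$ has weight $\lambda$ and $y$ has weight $2\lambda+1$. Applying the derivation $\nu$ gives the remaining brackets:
$$[D,x_1]=(\lambda+1)x_1+\nu r,\quad [D,x_2]=(\lambda+2)x_2,\quad [x_0,x_2]=\nu y,\quad [x_1,x_2]=\nu^2y.$$

Comparing weights, $r=0$ unless $\lambda\in\{0,1\}$, and $y=0$ unless $\lambda\in\{-1,-\frac12,0,1\}$. If $\lambda=0$ then $r$ is both a commutator and a multiple of $D$, and if $\lambda=-\frac12$ the same is true of $y$. These multiples vanish, because $\operatorname{tr}\operatorname{ad}D=3\lambda+4\neq0$.

If $\lambda=1$, then $r=tN$ and $y=cx_2$. Replacing $x_0$ by $x_0-cN$ makes $y=0$, and then $0=[D,[x_0,x_1]]=[r,x_1]=tx_2$.

Thus $r=0$ in all cases, and we may assume that $y=0$ unless $\lambda$ is $0$ or $-1$.

**Subcase 1.1: $y=0$.** The basis $(\mathbf e_1,\dots,\mathbf e_5)=(x_2,x_1,x_0,-N,-D)$ gives **A2** with $\alpha=\lambda+1$.

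**Subcase 1.2: $\lambda=0$.** Here $y=sx_1+tN$. Replacing $x_0$ by $x_0-\frac s2D$ changes $y$ to $(t-\frac{s^2}4)N$. If this is zero, Subcase 1.1 applies. Otherwise rescale $x_0$ so that $y=\epsilon N$ with $\epsilon=\pm1$. The basis $(-x_2,x_1,N,-D,x_0)$ gives **A3**.

**Subcase 1.3: $\lambda=-1$ and $y\ne0$.** Here $y\in\mathbb Rx_0$, and we rescale $x_0$ so that $y=2x_0$. Then $[x_0,x_2]=2x_1$ and $[x_1,x_2]=2x_2$. The basis $(-x_1,\ x_0,\ -\frac12x_2,\ N+\frac12x_2,\ \frac12x_1-D)$ gives **A1**.

**Case 2: Alternative (II).** In signature $(2,2)$ the line $\mathfrak h_{\mathbb C}\cap\mathfrak a$ is stable under conjugation, so we take $E$ real and work over $\mathbb K=\mathbb R$. In Lorentz signature we first work with the complexified pair, over $\mathbb K=\mathbb C$.

Put $e=E$. By (II) there is $h\in[e,\mathfrak g]$ with $[h,e]=2e$, and Lemma 3.2 gives a subalgebra $\mathfrak l=\langle e,h,f\rangle\cong\mathfrak{sl}(2,\mathbb K)$. The image of $(\operatorname{ad}e)^2$ lies in $\mathfrak l$. An $\mathfrak l$-invariant complement of $\mathfrak l$ is therefore a sum of trivial modules and, say, $m$ two-dimensional irreducible modules. Hence $\dim[e,\mathfrak g]=2+m$.

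On the other hand, $[e,\mathfrak g]$ projects onto the plane $eV$, with kernel $\mathbb Ke$ by Corollary 3.1(iii). So $m=1$, and
$$\mathfrak g=\mathfrak l\oplus\langle p,q\rangle\oplus\mathfrak z,\tag{5.1}$$
where (2.1) holds and $\mathfrak z$ is the centralizer of $\mathfrak l$. By Schur's lemma, $\mathfrak z$ acts on $\langle p,q\rangle$ through a character $\chi$. The element $c=[p,q]$ is $\mathfrak l$-invariant, and $0=[c,c]=2\chi(c)c$. Therefore $[p,q]\in\ker\chi$.

We next locate $\mathfrak h$. By Lemma 4.1 it lies in the normalizer $\langle e,h,p\rangle\oplus\mathfrak z$ of $\mathbb Ke$, where it has codimension two. The vectors $\bar h,\bar p$ span $eV$, so they are independent. Hence $\mathfrak h$ is spanned by $e$ and elements
$$Y_t=t+a(t)h+b(t)p,\qquad t\in\mathfrak z,$$
where $a$ and $b$ are linear forms. In the basis $\bar f,\bar q,\bar h,\bar p$ of $V$, the matrix of $Y_t$ is triangular, with diagonal
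$$-2a(t),\quad \chi(t)-a(t),\quad 0,\quad \chi(t)+a(t).$$
Its trace is zero, so $a=\chi$. In particular, $Y_t$ is nilpotent exactly when $\chi(t)=0$, and
$$\dim\ker\chi=\dim\mathfrak u-1\le1.\tag{5.2}$$

If $\ker\chi=\mathbb Kz\ne0$, this line is an ideal of $\mathfrak g$ and cannot lie in $\mathfrak h$. So $b(z)\neq0$, and we scale $z$ to get $Y_z=p+z$. Write $[p,q]=\kappa z$. If $\kappa\neq0$, dividing $p,q,z$ by $\kappa$ makes $\kappa=1$. If instead $\ker\chi=0$, then $[p,q]=0$.

If $\chi\ne0$, choose $d\in\mathfrak z$ with $\chi(d)=1$. The automorphism $\exp(\frac12b(d)\operatorname{ad}p)$ fixes $e$, $p$ and $\ker\chi$, and it sends $Y_d$ to $h+d$. We may thus assume that $h+d\in\mathfrak h$. When $z$ is also present, $[d,z]\in\mathbb Kz$ and $[h+d,p+z]=2p+[d,z]\in\mathfrak h$, which forces $[d,z]=2z$.

According as $z$ and $d$ are present or absent, these are exactly the six pairs in the table of Theorem 2.3, taken over $\mathbb K$.

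**Subcase 2.1: Signature $(2,2)$.** Here $\mathbb K=\mathbb R$, so Theorem 2.3 is proved.

**Subcase 2.2: Lorentz signature.** It remains to find the real form. The conjugate $E^*$ of $E$ lies in $\mathfrak h_{\mathbb C}\cap\mathfrak a'$, so $\dim\mathfrak u=2$. By (5.2), $z$ is present and $\mathfrak u=\langle e,p+z\rangle$. The real points of $\mathfrak u$ form the abelian algebra $\mathfrak u_0=\{cE+\bar cE^*:c\in\mathbb C\}$, and (3.1) gives
$$M^2V\neq0\quad\text{for all non-zero }M\in\mathfrak u_0.\tag{5.3}$$
The nilradical $\langle p,q,z\rangle$ is stable under conjugation and meets $\mathfrak u$ in the line through $p+z$. So a non-zero multiple of $p+z$ is real. If $\kappa=0$, this element lies in an abelian ideal and acts with square zero, contrary to (5.3). Hence the complex pair is **B2** or **B2⁺**.

Let $\mathfrak n$ be the nilradical of the real algebra $\mathfrak g$, and put $\mathfrak g'=[\mathfrak g,\mathfrak g]$. The complex normal form shows that $\mathfrak g=\mathfrak h+\mathfrak g'$ and $\mathfrak u_0=\mathfrak h\cap\mathfrak g'$. It also shows that $\mathfrak u_0$ is spanned by a non-central element $w$ of $\mathfrak n$ and an element $N$ whose image in $\mathfrak g'/\mathfrak n$ is non-zero and nilpotent.

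We now choose a new, real, basis. By (5.1) and the conjugacy of Levi factors, a real Levi factor splits the radical into its centralizer and a non-trivial two-dimensional module $S$. This Levi factor is therefore $\mathfrak{sl}(S)$. Let $e$ be the component of $N$ in it, and choose $h,f\in\mathfrak{sl}(S)$ and a basis $p,q$ of $S$ satisfying (2.1). Put $z=[p,q]\neq0$. If $\dim\mathfrak g=7$, choose $d$ in the centralizer acting as the identity on $S$. Then (2.2) holds with $\kappa=1$.

Since $[N,w]=0$, we may scale $w$ to $p+sz$. After applying $\exp(s\operatorname{ad}q)$ we have $w=p$. Now $[N,p]=0$ shows that $N$ has no $q$-component, so $\mathfrak u_0=\langle e+\gamma z,\ p\rangle$ for some $\gamma\in\mathbb R$. The element $e+\gamma z+tp$ acts on $V=\mathfrak g'/\mathfrak u_0$ by
$$\bar f\mapsto\bar h-t\bar q,\qquad \bar h\mapsto2\gamma\bar z,\qquad \bar q\mapsto t\bar z,\qquad \bar z\mapsto0.\tag{5.4}$$
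Its square vanishes when $t^2=2\gamma$, so (5.3) forces $\gamma<0$. Multiplying $p,q$ by $\sqrt{-\gamma}$ and $z$ by $-\gamma$ makes $\gamma=-1$. If $\dim\mathfrak g=6$, this is **A4**.

If $\dim\mathfrak g=7$, then $\mathfrak h$ is spanned by $\mathfrak u_0$ and an element $h+d+x$ with $x\in\mathfrak g'$. Both $\mathfrak h$ and $h+d$ normalize $\mathfrak u_0$, so $\mathfrak u_0$ annihilates $\bar x$. By (5.4) we may take $x\in\mathbb Rz$. Replacing $d$ by $d+x$ preserves (2.2) and gives **A5\***. This proves Theorem 2.2. ∎

*Proof of Theorem 2.1.* In dimension two, either $\mathfrak h=0$, or $\mathfrak h=\mathfrak o$ and $\ker\Lambda$ is an invariant complement.

Suppose that $G/H$ is three-dimensional and non-reductive, with $H$ connected. The Lorentz product $(G\times\mathbb R)/H$ is also non-reductive, since an invariant complement in $\mathfrak g\oplus\mathbb R$ would intersect $\mathfrak g$ in one. Its Lie algebra has a central element outside the derived algebra. No algebra in Theorem 2.2 has such an element. For **A1**–**A3** the center lies in $\ker\nu=\langle N,x_2\rangle\subset\nu\mathfrak g$, and for **A4** and **A5\*** it lies in $\mathbb Rz$. ∎

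## 6. Global Results and Existence

*Proof of Theorem 2.4.* In each listed pair $\mathfrak h$ acts faithfully on $V$ and preserves the following inner product, of which only the non-zero values are shown.

| Pairs | Basis of $V$ | Inner product | Signature |
|---|---|---|---|
| **A1**–**A3** | $\bar x_0,\bar x_1,\bar x_2,\bar D$ | $\eta(x_0,x_2)=-1,\ \eta(x_1,x_1)=1,\ \eta(D,D)=\pm1$ | $(3,1)$ or $(2,2)$ |
| **A4**, **A5\*** | $\bar f,\bar h,\bar q,\bar z$ | $\eta(f,z)=1,\ \eta(h,h)=2,\ \eta(q,q)=1$ | $(3,1)$ |
| the six **B** pairs | $\bar f,\bar h,\bar q,\bar p$ | $\eta(f,p)=1,\ \eta(h,q)=-1,\ \eta(q,q)=-\kappa$ | $(2,2)$ |

None of these pairs is reductive. For **A1**–**A3**, an invariant complement would contain $[N,\mathfrak g]$, and hence $N$. For the **B** pairs, $(\operatorname{ad}e)^2$ vanishes on $\mathfrak h$ and on $V$ but not on $\mathfrak g$. The pairs **A4** and **A5\*** become isomorphic to **B2** and **B2⁺** over $\mathbb C$, as one sees by multiplying $p,q$ by $i$ and $z$ by $-1$.

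Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $H$ be the connected subgroup with Lie algebra $\mathfrak h$. As in [5], we use the fact that a connected Lie subgroup of a simply connected solvable group is closed, with quotient diffeomorphic to a Euclidean space [3], [10]. This gives $G/H\cong\mathbb R^4$ for **A2** and **A3**.

In all other cases $G=\widetilde{SL}(2,\mathbb R)\ltimes R$ with $R$ solvable, and $\mathfrak h$ lies in the sum of the radical and a Borel subalgebra of $\mathfrak{sl}(2,\mathbb R)$. Let $B$ be the connected solvable subgroup corresponding to this sum. By the Iwasawa decomposition, multiplication $\widetilde{SO}(2)\times B\to G$ is a diffeomorphism. So $B$ is closed and simply connected, $H$ is closed, and
$$G/H\cong\mathbb R\times B/H\cong\mathbb R^4.$$

The inner products above extend to invariant metrics on $G/H$. Dividing $G$ by the discrete kernel of the action makes the action effective, which proves the first assertion.

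Finally, a simply connected homogeneous space of a connected group has connected isotropy and is determined by its pair. If it is non-reductive, its metric is indefinite, so the second assertion follows from Theorems 2.2 and 2.3. ∎

## 7. Concluding remarks

The three additional pairs enlarge the list of transitive algebras but give no new local metrics. Deleting $d$ from **B1⁺**, **B2⁺** or **B3⁺** leaves a transitive subalgebra of type **B1**, **B2** or **B3**. Moreover, invariance under $h+d$ forces $\eta(f,f)=\eta(f,q)=0$, and such metrics are locally symmetric by [1, Remarks 1 and 2]. The list in Theorem 2.3 of [5] is therefore complete as it stands for metrics that are not locally symmetric.

The additional pairs fall within the scope of Komrakov's classification [8]. We have not compared them with his tables and do not claim that they are new. The further results of [5], on Einstein metrics and on full isometry groups, have not been considered here.
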